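\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,includehead,width=14cm,height=22.5cm]{geometry}

\newcommand{\df}[1]{\textsl{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

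\title{Real hyperelliptic curves of every genus through real points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification:} 14N10, 14P25}
\keywords{Real enumerative geometry, Welschinger numbers, Borsuk-Ulam theorem}

\begin{document}

\begin{abstract}
We prove that any $2a+3+g$ real points of $\PP^1\times\PP^1$ in general
position lie on a real irreducible curve of bidegree $(a,2)$ and genus $g$, for
all $a$ and all $0\le g\le a-1$. In fact, the number of real solutions is always
at least the square root of the number of complex ones, even if we only count
curves all of whose nodes are real. This follows from a family of Welschinger
type invariants modulo $2$ that exist in every genus: we assign types to real
curves according to the position of their nodes, and show that each type occurs
an odd number of times. Complex conjugate point conditions are allowed as long
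as there are two real points for each node.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\subsection{Background on real curves of positive genus}

Let $D$ be an ample class on a real Del Pezzo surface $X$, and let $\calP$ be a
generic conjugation invariant set of $-K_X\cdot D-1+g$ points. The number of
complex irreducible curves of class $D$ and genus $g$ through $\calP$ is finite
and does not depend on $\calP$. The number of real ones does depend on $\calP$,
and this leads to two questions, formulated for the plane e.g.\ in
\cite{Gat06}. Is there always at least one real curve? And can the real curves
be given weights so that their total becomes independent of the points?

For $g=0$ the second question was answered by Welschinger \cite{Wel05}, who
weights a curve by $+1$ or $-1$ according to the parity of its number of
solitary nodes. Using Mikhalkin's Correspondence Theorem \cite{Mik05}, Itenberg,
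Kharlamov, and Shustin showed that these invariants are positive for real points
on toric Del Pezzo surfaces, which answers the first question as well
\cite{IKS03}. Tropical proofs of the invariance were given in \cite{IKS09} for
real points, and by Gathmann, Markwig, and Schroeter in \cite{GMS13} for real
and complex conjugate points.

In positive genus this approach breaks down, since Welschinger's signed count is
then not invariant \cite{IKS03}. Its tropical version is still invariant for
real points \cite{IKS09}, and by recent work of Shustin and Sinichkin also with
conjugate points on the toric boundary, although not in the interior
\cite{SS26}. But these results concern only configurations close to the tropical
limit. Invariants that are valid away from this limit have been found in special
situations: by Shustin for surfaces with disconnected real part, where the genus
is less than the number of components \cite{Shu15}, and by Itenberg and Shustin
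in small genus relative to an anticanonical divisor \cite{IS23}. At the other
end of the range, Euler characteristics yield lower bounds for curves with one
node \cite{DK00,IKS03}, and a formula for the signed count of curves with two
nodes \cite{BBG24}. None of these methods gives real curves through every
generic configuration when the genus and the number of nodes are both large.

\subsection{The content of this paper}

In this paper we settle the existence question in all genera for curves of
bidegree $(a,2)$ in $\PP^1\times\PP^1$, i.e.\ for the curves that are double
covers of the first factor. Such a curve of genus $g$ has in general
$\delta=a-1-g$ nodes, and it can be required to pass through $n=2a+3+g$ points.
We show that if $r$ of these points are real then there are at least
\[ 2^\delta\binom{\lfloor r/2\rfloor}{\delta} \]
real irreducible curves through them all of whose nodes are real (corollary
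\ref{cor-bound}). For $r=n$ this bound is positive for every $a$ and $g$, and it
is at least the square root of the number of complex curves (corollary
\ref{cor-sqrt}). By a birational transformation we get the same bound for plane
curves of degree $d$ and any genus with a given point of multiplicity $d-2$
(corollary \ref{cor-plane}). Even in genus $0$ the statement about the nodes is
not implied by Welschinger's theorem.

The bound comes from an answer modulo $2$ to the second question above. We use
every second real point to cut the real torus into vertical strips, and consider
curves whose $\delta$ nodes lie in $\delta$ different strips. Each of their
nodes is assigned one of two types. Our main result, theorem \ref{thm-odd},
states that for any choice of $\delta$ strips and of a type in each of them, the
number of corresponding curves is odd.

Let us explain the idea of the proof, which uses neither wall-crossing nor a
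degeneration of the points. The real equations $F$ of all curves through
$\calP$, normalized to length one, form a sphere of dimension $\delta$. For each
strip we construct a sign that distinguishes $F$ from $-F$ and depends only on
the part of the curve in this strip. If these signs changed only at curves with
a node in the interior of the strip, the Borsuk-Ulam theorem would produce a
curve with a node in each of $\delta$ given strips. To find such signs we look
at the \df{gaps} of the curve, i.e.\ the intervals of the base over which it has
no real points. The equation has a definite sign over a gap, and a gap can never
move across the fiber through a real point of $\calP$.

The difficulty is that a node, in contrast to a gap, can move across such a
fiber. At this moment it belongs to two strips at once, so that the Borsuk-Ulam
theorem might only give us a curve with too few nodes, or one that contains a
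fiber. We avoid this by ignoring all gaps up to a small depth $\eps$. The signs
of different strips then change because of different roots of the discriminant
of $F$, and this is remembered in the limit $\eps\to0$ by the multiplicities of
the roots.

It should be stressed that this is a complete answer for one family of classes
only. The argument depends on the curves being double covers, and we do not
settle the question for arbitrary bidegrees or for plane curves without a
multiple point (see remark \ref{rem-limits}). The tools that we use are
classical: the description of a double cover by its discriminant, and the
counting form of the Borsuk-Ulam theorem \cite{Mat03}.

The paper is organized as follows. In section \ref{sec-disc} we describe the
curves of given genus by their discriminants and specify what we mean by general
position. Section \ref{sec-gaps} introduces gaps and the signs of the strips,
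and determines where these signs can change. In section \ref{sec-types} we
define the types of nodes and prove the main theorem. The lower bounds are
deduced in section \ref{sec-bounds}.

\section{Bisections and their discriminants}\label{sec-disc}

In this section we work over the complex numbers. By a fiber we always mean a
fiber of the first projection of $\PP^1\times\PP^1$, and by the genus of an
irreducible curve its geometric genus.

\begin{notation}\label{not-basic}
We fix integers $a\ge1$ and $0\le g\le a-1$, and set
\[ \delta:=a-1-g \qquad\text{and}\qquad n:=2a+3+g=3a+2-\delta. \]
Let $V_a$ be the $(3a+3)$-dimensional vector space of all forms
\[ F=A(x)\,y_0^2+2B(x)\,y_0y_1+C(x)\,y_1^2, \]
where $A,B,C$ are binary forms of degree $a$ in $x=(x_0,x_1)$. We identify the
points $[F]\in\PP(V_a)$ with the curves of bidegree $(a,2)$ that they define.
The \df{discriminant} of $F$ is the binary form $\Delta_F:=B^2-AC$ of degree
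$2a$.
\end{notation}

\begin{remark}[Singularities and genus]\label{rem-local}
Assume that $[F]$ does not contain the fiber over a given point of $\PP^1$.
After a linear change of $(y_0,y_1)$ we then have $C\neq0$ at this point, and in
the coordinate $w=C\,y_1/y_0+B$ the curve is given near the fiber by
$w^2=\Delta_F(x)$. Hence it is smooth along the fiber unless $\Delta_F$ has a
multiple root there, and a double root corresponds to exactly one ordinary node.
If $F$ and the double root are real then so is the node. It is \df{hyperbolic}
(i.e.\ has two real branches) if $\Delta_F$ is positive on both sides of the
root, and \df{solitary} if $\Delta_F$ is negative on both sides.

If $F$ is irreducible, the function field of the curve is obtained from that of
$\PP^1$ by adjoining a square root of the discriminant. So the curve has genus
$g$ if and only if $\Delta_F=P^2Q$ with $Q$ square-free of degree $2g+2$, and
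hence $P$ of degree $\delta$.
\end{remark}

\begin{definition}[The loci $\Sigma_{a,g}$ and $\Sigma^\circ_{a,g}$]
Let $\Sigma_{a,g}\subset\PP(V_a)$ be the closed subset of all $[F]$ such that
$\Delta_F=P^2Q$ for binary forms $P\neq0$ of degree $\delta$ and $Q$ of degree
$2g+2$, where $Q=0$ is allowed. We denote by $\Sigma^\circ_{a,g}$ the subset
where in addition $F$ is irreducible and $PQ$ is non-zero and square-free.
\end{definition}

By remark \ref{rem-local} every irreducible curve of genus $g$ in $\PP(V_a)$
lies in $\Sigma_{a,g}$. The curves in $\Sigma^\circ_{a,g}$ have genus $g$, and
their singularities are $\delta$ nodes on distinct fibers. It will be important
for us that all other curves in $\Sigma_{a,g}$, including the reducible and
non-reduced ones, move in smaller families.

\begin{lemma}\label{lem-dim}
We have $\dim\Sigma_{a,g}\le n$ and
$\dim(\Sigma_{a,g}\setminus\Sigma^\circ_{a,g})<n$.
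\end{lemma}

\begin{proof}
If $F\neq0$ and $\Delta_F=0$ then $F=H\,G^2$ by Gauss's lemma, where $G$ has
bidegree $(e,1)$ and $H$ is a binary form in $x$ of degree $a-2e$ for some $e$.
So the fiber of the map $F\mapsto\Delta_F$ over $0$ has dimension at most
$(a-2e+1)+(2e+2)-1=a+2$. By semicontinuity the local fiber dimension is then at
most $a+2$ in a neighborhood of $0\in V_a$, and thus everywhere since the map is
homogeneous.

The forms $P^2Q$ make up a cone of dimension at most $\delta+2g+3$. Its inverse
image in $V_a$ therefore has dimension at most $(\delta+2g+3)+(a+2)=n+1$, which
proves the first statement. In the same way, the curves for which $PQ$ is zero
or not square-free form a set of dimension less than $n$.

It remains to consider reducible $F$ for which $PQ$ is non-zero and square-free.
As $\Delta_F$ is then not a square, $F$ is not a product of two forms that are
linear in $(y_0,y_1)$. Hence $F=HF'$ with a linear form $H$ in $x$. From
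$\Delta_F=H^2\Delta_{F'}$ we see that $H$ divides $P$, so that $\delta\ge1$ and
$[F']\in\Sigma_{a-1,g}$. By the first statement these curves form a set of
dimension at most $1+(n-2)$.
\end{proof}

\begin{definition}[General position]\label{def-general}
For a collection $\calP$ of $n$ points of $\PP^1\times\PP^1$ let
$\Lambda\subset V_a$ be the space of all forms vanishing on $\calP$. We say that
$\calP$ is \df{in general position} if the following conditions hold.
\begin{enumerate}
\item\label{gen-a} The points lie on distinct fibers, and
$\dim\Lambda=\delta+1$.
\item\label{gen-b} The set $\PP(\Lambda)\cap\Sigma_{a,g}$ is finite and
contained in $\Sigma^\circ_{a,g}$. We call its elements the \df{solutions}.
\item\label{gen-c} For every solution $[F]$, no point of $\calP$ lies over a
root of $\Delta_F$.
\item\label{gen-d} For every solution $[F]$, the only forms in $\Lambda$ that
vanish at all nodes of $[F]$ are the multiples of $F$.
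\end{enumerate}
\end{definition}

Note that the solutions are then exactly the irreducible curves of bidegree
$(a,2)$ and genus $g$ through $\calP$.

\begin{lemma}\label{lem-general}
There is a non-empty Zariski open subset of $(\PP^1\times\PP^1)^n$ consisting of
collections in general position.
\end{lemma}

\begin{proof}
Condition \ref{gen-a} clearly holds on such a set. Let $Y$ be the variety of all
tuples $([F],p_1,\dots,p_n)$ with $[F]\in\Sigma_{a,g}$ and $F(p_i)=0$ for all
$i$. By lemma \ref{lem-dim} we have $\dim Y\le2n$, and the part of $Y$ with
$[F]\notin\Sigma^\circ_{a,g}$ has dimension less than $2n$. So a general fiber
of $Y\to(\PP^1\times\PP^1)^n$ is finite and does not meet this part, which is
\ref{gen-b}.

By the same dimension count it now suffices to show that, for fixed
$[F]\in\Sigma^\circ_{a,g}$, the conditions \ref{gen-c} and \ref{gen-d} hold for
$n$ general points on this curve. For \ref{gen-c} this is obvious. As for
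\ref{gen-d}, the $\delta<a$ nodes lie on distinct fibers, and so they impose
independent conditions on $V_a$. The forms vanishing at the nodes, taken modulo
$F$, thus form a space of dimension $3a+3-\delta-1=n$. Since $F$ is irreducible,
no non-zero element of this space vanishes on the whole curve. Hence none
vanishes at $n$ general points of it.
\end{proof}

For $r+2s=n$ the collections of $r$ real points and $s$ pairs of complex
conjugate points are Zariski dense. So among them those in general position
contain a dense open subset.

\section{Gaps and the signs of strips}\label{sec-gaps}

Throughout this section and the next one, $\calP$ will be a conjugation
invariant collection in general position with exactly $r$ real points. We assume
that $\delta\ge1$ and $r\ge2\delta$. Choose a scalar product on the real part of
$\Lambda$, and let $S$ be its unit sphere. It has dimension $\delta$, and its
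pairs of antipodal points correspond to the real curves of bidegree $(a,2)$
through $\calP$.

\begin{notation}[Strips]\label{not-strips}
Substituting $x=(\cos t,\sin t)$ and $(y_0,y_1)=(\cos\theta,\sin\theta)$, we
regard $F\in S$ as a function $F(t,\theta)$ on $\RR^2$, and $\Delta_F$ as a
function of $t$ with period $\pi$. Let $(t_i,\theta_i)$ for $i=1,\dots,r$ be
coordinates of the real points of $\calP$, chosen so that
\[ t_1<t_2<\dots<t_r<t_{r+1}:=t_1+\pi. \]
For $j=1,\dots,\lfloor r/2\rfloor$ we call the interval
$I_j:=[t_{2j-1},t_{2j+1}]$ the $j$-th \df{strip} and $t_{2j}$ its \df{center}.
The interiors of the strips map injectively to $\RR\PP^1=\RR/\pi\ZZ$, and the
image of the interior of a strip does not meet the image of any other strip.
Finally, we set
\[ u_j(F):=\frac{\partial F}{\partial\theta}(t_{2j},\theta_{2j}). \]
\end{notation}

\begin{remark}\label{rem-barrier}
We have $F=\frac{A+C}2+\frac{A-C}2\cos2\theta+B\sin2\theta$. It follows that
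$\Delta_F=\frac14(\partial F/\partial\theta)^2$ at every real zero of $F$. Hence
all $F\in S$ satisfy
\[ \Delta_F(t_i)\ge0\quad\text{for all $i$},\qquad\text{and}\qquad
   \Delta_F(t_{2j})=\tfrac14\,u_j(F)^2\quad\text{for all $j$}. \]
\end{remark}

\begin{definition}[Gaps]\label{def-gap}
A \df{gap} of $F\in S$ in the strip $I_j$ is a connected component of the set
$\{t\in I_j:\Delta_F(t)<0\}$. Its \df{depth} is the maximum of $-\Delta_F$ on
it. The function $F(t,\theta)$ has no zeros with $t$ in a gap. Its constant sign
there will be called the \df{sign} of the gap.
\end{definition}

By remark \ref{rem-barrier} a gap contains none of the $t_i$. So it is an open
interval of length less than $\pi$, and both its endpoints are roots of
$\Delta_F$. In particular, $F$ has only finitely many gaps.

\begin{definition}[Signs of a strip]\label{def-sign}
Let $\eps\ge0$. A gap is called \df{deep} if its depth is bigger than $\eps$.
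Let $k_j^\eps(F)$ be the number of deep gaps of $F$ in $I_j$, and set
\[ \rho_j^\eps(F):=\begin{cases}
     \text{the sign of the leftmost deep gap in $I_j$}
       & \text{if $k_j^\eps(F)>0$},\\
     \sign u_j(F) & \text{if $k_j^\eps(F)=0$}.
   \end{cases} \]
For $\eta\in\{0,1\}$ we then define
\[ \sigma_{j,\eta}^\eps(F):=(-1)^{\eta\,k_j^\eps(F)}\cdot\rho_j^\eps(F)
   \;\in\;\{-1,0,1\}. \]
The \df{wall} $Z_{j,\eta}^\eps\subset S$ is the set of all points that have no
neighborhood on which $\sigma_{j,\eta}^\eps$ is constant and non-zero.
\end{definition}

As $F$ and $-F$ have the same discriminant, they have the same gaps with the
same depths, but with opposite signs. Hence
$\sigma_{j,\eta}^\eps(-F)=-\sigma_{j,\eta}^\eps(F)$. The walls are therefore
closed and symmetric, and they are non-empty since $S$ is connected. Let us now
see what the curves on a wall look like.

\begin{lemma}[Points on a wall]\label{lem-wall}
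Let $\eps>0$, and let $F\in Z_{j,\eta}^\eps$. Then at least one of the following
holds.
\begin{itemize}
\item[(A)] $\Delta_F$ has a multiple root in the interior of $I_j$.
\item[(B)] $F$ has a gap of depth exactly $\eps$ in $I_j$.
\item[(C)] $u_j(F)=0$, and $\Delta_F\ge-\eps$ on all of $I_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Note first that $\Delta_F\neq0$ for all $F\in S$ by definition \ref{def-general}
\ref{gen-b}. Assume that none of the three statements holds. As (A) fails, two
consecutive gaps of $F$ in $I_j$ cannot have a common endpoint, and so there is
a point between them at which $\Delta_F$ is positive. Cutting $I_j$ at such
points we obtain closed intervals $I$ that contain at most one gap of $F$ each.
For $F'\in S$ close to $F$ the discriminant $\Delta_{F'}$ is still positive at
the cutting points, and thus every gap of $F'$ in $I_j$ lies in one of the
intervals $I$.

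If $I$ contains no deep gap of $F$ then $\Delta_F>-\eps$ on $I$, because (B)
fails. The same inequality then holds for $F'$, so $I$ contains no deep gap of
$F'$ either.

If $I$ contains a deep gap of $F$, let $K$ be the convex hull of
$\{t\in I:\Delta_F(t)\le-\eps/2\}$. This is a compact interval contained in the
gap. For $F'$ close to $F$ the function $\Delta_{F'}$ is negative on $K$, takes
a value less than $-\eps$ on $K$, and is bigger than $-\eps$ on $I\setminus K$.
So $F'$ has exactly one deep gap in $I$, and it has the same sign as that of
$F$.

We conclude that the number of deep gaps and the sequence of their signs are
constant near $F$. If there is no deep gap then $u_j(F)\neq0$, as (C) fails. In
any case $\sigma_{j,\eta}^\eps$ is constant and non-zero near $F$, which is a
contradiction.
\end{proof}

Note that a multiple root at an endpoint of the strip does not occur in this
list. This is the reason for introducing $\eps$, and it allows us to show that
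no node is used by two strips at the same time.

\begin{proposition}[Limits of intersections of walls]\label{prop-limit}
Let $J\subset\{1,\dots,\lfloor r/2\rfloor\}$ with $|J|=\delta$, and let
$(\eta_j)\in\{0,1\}^J$. Let $(\eps_l)$ be a sequence of positive numbers
converging to $0$, and let
\[ F_l\in\bigcap_{j\in J}Z_{j,\eta_j}^{\eps_l} \]
be a sequence converging to $F\in S$. Then $[F]$ is a solution, and it has
exactly one node over the interior of $I_j$ for each $j\in J$.
\end{proposition}

\begin{proof}
Passing to a subsequence, we can assign to each $j\in J$ one of the cases (A),
(B), (C) of lemma \ref{lem-wall} that holds in $I_j$ for all $F_l$. Let
$J'\subset J$ be the set of indices to which we have assigned (A) or (B). For
$j\in J'$ define an effective divisor $D_{j,l}$ of degree $2$ on $\PP^1$: in
case (A) it is twice a multiple root of $\Delta_{F_l}$ in the interior of $I_j$,
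and in case (B) it is the sum of the two endpoints of a gap of depth $\eps_l$ in
$I_j$. We claim that
\[ \sum_{j\in J'}D_{j,l}\le\dv\Delta_{F_l}. \tag{$*$} \]
Each single summand satisfies this inequality, since the two endpoints of a gap
are distinct points of $\RR\PP^1$. Moreover, a point can occur in two summands
only if it is a common endpoint of two strips that are both in case (B). It then
has multiplicity $2$ in the sum. But $\Delta_{F_l}$ is negative on both sides of
this point, so that it has a root of multiplicity at least $2$ there. This
proves $(*)$.

After passing to a further subsequence, the divisors $D_{j,l}$ converge. Their
limits are of the form $2\tau_j$ with $\tau_j\in I_j$. In case (A) this is
clear. In case (B) we have $-\eps_l\le\Delta_{F_l}\le0$ on the chosen gap, so
$\Delta_F$ vanishes on the interval between the limits of its endpoints. As
$\Delta_F\neq0$, this interval must be a single point. The roots of a non-zero
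binary form depend continuously on the form, and hence $(*)$ implies that
$\sum_{j\in J'}2\tau_j\le\dv\Delta_F$.

For $j\in J\setminus J'$ we have in the limit $\Delta_F\ge0$ on $I_j$, and
$\Delta_F(t_{2j})=0$ by remark \ref{rem-barrier}. So the center
$\tau_j:=t_{2j}$ is a multiple root of $\Delta_F$, and it does not lie in any
other strip. Altogether we obtain
\[ \sum_{j\in J}2\tau_j\le\dv\Delta_F. \]
As $|J|=\delta$ this means that $[F]\in\Sigma_{a,g}$, i.e.\ that $[F]$ is a
solution. By definition \ref{def-general} \ref{gen-b} the points $\tau_j$ are
then exactly the $\delta$ double roots of $\Delta_F$, and by \ref{gen-c} none of
them is an endpoint of a strip.
\end{proof}

\section{Types of real curves and their invariants}\label{sec-types}

Proposition \ref{prop-limit} tells us which curves can be detected by our signs.
We will now see that each of them is detected by exactly one choice of the
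numbers $\eta_j$, which can be read off from the curve as follows.

\begin{definition}[Types]\label{def-type}
Let $J\subset\{1,\dots,\lfloor r/2\rfloor\}$ with $|J|=\delta$, and let $F\in S$
define a solution that has a node over an interior point $\tau_j$ of $I_j$ for
each $j\in J$. The function $F(\tau_j,\,\cdot\,)$ is a non-zero real multiple of
a square; we call the sign of this multiple the sign of the node. We say that
the node over $\tau_j$ is of \df{type $0$} if
\begin{itemize}
\item it is hyperbolic,
\item there is no gap of $F$ in $I_j$ to the left of $\tau_j$, and
\item its sign is $-\rho_j^0(F)$.
\end{itemize}
Otherwise it is of \df{type $1$}. This does not change if we replace $F$ by
$-F$. If $\eta_j$ denotes the type of the node over $\tau_j$ and
$\eta=(\eta_j)_{j\in J}$, we call $[F]$ a real curve of \df{type $(J,\eta)$}.
The number of these curves will be denoted by $N_{(J,\eta)}(a,g,\calP)$.
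\end{definition}

In other words, a node is of type $0$ if opening it to a small gap changes the
sign $\rho_j^0$. Note that all nodes of a curve of type $(J,\eta)$ are real, and
that a curve has at most one type.

\begin{lemma}[The walls near a solution]\label{lem-local}
Let $F\in S$ define a curve of type $(J,\eta')$. Then there are a number
$\eps_0>0$, an open neighborhood $U$ of $F$ in $S$, and a homeomorphism
$(c_j)_{j\in J}$ from $U$ to an open cube around $0$ containing
$[-\eps_0,\eps_0]^J$, such that for all $0<\eps<\eps_0$, $j\in J$, and
$\eta_j\in\{0,1\}$ we have:
\begin{enumerate}
\item\label{local-a} If $\eta_j\neq\eta'_j$ then $\sigma_{j,\eta_j}^\eps$ is
constant and non-zero on $U$.
\item\label{local-b} If $\eta_j=\eta'_j$ then there is a number
$e_j\in\{0,-\eps\}$ such that $\sigma_{j,\eta_j}^\eps$ takes one of the values
$\pm1$ on $U\cap\{c_j<e_j\}$, and the other one on $U\cap\{c_j\ge e_j\}$.
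\end{enumerate}
\end{lemma}

\begin{proof}
As $\tau_j$ is a double root of $\Delta_F$, the function $\Delta_{F'}$ has a
unique critical point near $\tau_j$ for all $F'$ close to $F$. Let $c_j(F')$ be
the critical value. This is a smooth function of $F'$, and its derivative at $F$
in the direction of a real form $G\in\Lambda$ is the derivative of
$\Delta_{F+\lambda G}(\tau_j)$ at $\lambda=0$. To compute it we rotate
$(y_0,y_1)$ so that the node lies at $\theta=0$, which does not affect
discriminants. Then $A(\tau_j)=B(\tau_j)=0$ and $C(\tau_j)\neq0$, and the
derivative is $-C(\tau_j)\cdot G(\tau_j,0)$. So it vanishes for all $j\in J$ if
and only if $G$ vanishes at all nodes of $[F]$, i.e.\ by definition
\ref{def-general} \ref{gen-d} if $G$ is a multiple of $F$. Hence the $\delta$
functions $c_j$ are local coordinates on $S$ at $F$.

By definition \ref{def-general} \ref{gen-b} and \ref{gen-c} all other roots of
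$\Delta_F$ in $I_j$ are simple, $\Delta_F$ is positive at the endpoints of
$I_j$, and $u_j(F)\neq0$. Take for $U$ a small cube in the coordinates $c_j$,
and then choose $\eps_0$ small. On $U$ the sign of $u_j$ is constant, the simple
roots move continuously, and the only other real roots in $I_j$ are those
arising from $\tau_j$. Moreover, the gaps that arise from gaps of $F$ keep their
signs and are deep for all $\eps<\eps_0$. There are two cases.

\textbf{Case 1:} The node is hyperbolic. Then $c_j(F')$ is a local minimum of
$\Delta_{F'}$. If it is negative, there is one additional gap near $\tau_j$,
which has depth $-c_j(F')$ and the sign of the node. Otherwise there is no
additional gap. So with $e_j=-\eps$ the number $k_j^\eps$ increases by $1$ when
we pass from $c_j\ge e_j$ to $c_j<e_j$. By definition \ref{def-type}, the sign
$\rho_j^\eps$ changes at the same time if and only if $\eta'_j=0$.

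\textbf{Case 2:} The node is solitary, so that $\eta'_j=1$. Then $c_j(F')$ is a
local maximum of $\Delta_{F'}$. The point $\tau_j$ separates two gaps of $F$,
both of which have the sign of the node. They remain separate for $c_j\ge0$ and
merge for $c_j<0$. So with $e_j=0$ the number $k_j^\eps$ decreases by $1$ when
we pass from $c_j\ge e_j$ to $c_j<e_j$, whereas $\rho_j^\eps$ does not change.

In both cases $\sigma_{j,\eta_j}^\eps$ is constant and non-zero on each of the
two parts of $U$, and the quotient of its two values is
$(-1)^{\eta_j}\cdot(-1)^{1-\eta'_j}$. This is $-1$ if and only if
$\eta_j=\eta'_j$.
\end{proof}

\begin{remark}[The Borsuk-Ulam theorem]\label{rem-bu}
We will use the Borsuk-Ulam theorem in the following counting form (cf.\
\cite{Mat03} section 2.2). Let $f:S\to\RR^\delta$ be continuous with
$f(-F)=-f(F)$, and assume that $f$ has finitely many zeros, all of local degree
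$\pm1$. Then the number of antipodal pairs of zeros is odd. Indeed, $f$ is a
section of the sum of $\delta$ copies of the tautological line bundle on
$\RR\PP^\delta$. So this number is congruent modulo $2$ to the value of the top
Stiefel-Whitney class of this sum. This class is the $\delta$-th power of the
generator of $H^1(\RR\PP^\delta,\ZZ/2)$, and hence non-zero.
\end{remark}

We are now ready to prove the main result of this paper.

\begin{theorem}[Invariance modulo $2$]\label{thm-odd}
Let $0\le g\le a-1$ and $\delta=a-1-g$. Let $\calP$ be a conjugation invariant
collection of $2a+3+g$ points in general position, of which $r$ are real. Then
for every subset $J\subset\{1,\dots,\lfloor r/2\rfloor\}$ with $\delta$ elements
and every $\eta\in\{0,1\}^J$ we have
\[ N_{(J,\eta)}(a,g,\calP)\equiv1\mod2. \]
\end{theorem}

\begin{proof}
For $\delta=0$ there is a unique curve through $\calP$. It is a real solution,
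and its type is the empty one. So we can assume that $\delta\ge1$. The existence
of $J$ then implies that $r\ge2\delta$. For $\eps>0$ consider the map
$f^\eps:S\to\RR^J$ with components
\[ f_j^\eps(F):=\sigma_{j,\eta_j}^\eps(F)\cdot
   \dist\big(F,Z_{j,\eta_j}^\eps\big). \]
The first factor is bounded, and it is locally constant and non-zero away from
the wall. So $f_j^\eps$ is continuous, and its zero locus is the wall. Moreover,
$f^\eps(-F)=-f^\eps(F)$.

Let $T\subset S$ be the finite set of all $F$ that define a curve of type
$(J,\eta')$ for some $\eta'$. For each $F\in T$ choose a neighborhood $U_F$ as
in lemma \ref{lem-local}, so small that these neighborhoods are disjoint. By
proposition \ref{prop-limit} and the compactness of $S$, all zeros of $f^\eps$
lie in the union of the $U_F$ if $\eps$ is sufficiently small. We fix such an
$\eps$ that is also less than the numbers $\eps_0$ of lemma \ref{lem-local} for
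all $F\in T$.

Now let $F\in T$ be of type $(J,\eta')$. If $\eta'_j\neq\eta_j$ for some $j$
then $f_j^\eps$ has no zero in $U_F$ by lemma \ref{lem-local} \ref{local-a}. If
$\eta'=\eta$ then by \ref{local-b} each component $f_j^\eps$ has on $U_F$ the
same sign as $\pm(c_j-e_j)$, for a fixed choice of $\pm$. So $f^\eps$ has
exactly one zero in $U_F$. The linear homotopy from $f^\eps$ to the map
$(\pm(c_j-e_j))_{j\in J}$ introduces no further zeros, and thus the local degree
at this zero is $\pm1$.

Every curve has two equations in $S$. Hence $f^\eps$ has exactly
$2N_{(J,\eta)}(a,g,\calP)$ zeros, all of local degree $\pm1$, and the theorem
follows from remark \ref{rem-bu}.
\end{proof}

\begin{example}[Curves with one node]
For $\delta=1$ the theorem says that each strip contains the nodes of at least
two curves of the pencil through $\calP$, giving $2\lfloor r/2\rfloor$ real
nodal curves in total. This is consistent with the Euler characteristic argument
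of \cite{DK00}, by which the number of hyperbolic nodes in a generic real pencil
on the torus exceeds the number of solitary ones by the number of real base
points. Note that the latter number is not determined by $r$, as the pencil has
base points in addition to $\calP$.
\end{example}

\section{Lower bounds for the numbers of real curves}\label{sec-bounds}

Since an odd number is not zero, theorem \ref{thm-odd} gives us one curve for
every type.

\begin{corollary}[Existence in every genus]\label{cor-bound}
With the assumptions of theorem \ref{thm-odd}, there are at least
$2^\delta\binom{\lfloor r/2\rfloor}{\delta}$ real irreducible nodal curves of
bidegree $(a,2)$ and genus $g$ through $\calP$ all of whose nodes are real. At
least $\binom{\lfloor r/2\rfloor}{\delta}$ of them have only hyperbolic nodes.
If all points of $\calP$ are real, both numbers are positive for all
$0\le g\le a-1$.
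\end{corollary}

\begin{proof}
There are $2^\delta\binom{\lfloor r/2\rfloor}{\delta}$ types, and curves of
different types are distinct. The curves of type $(J,0)$ have only hyperbolic
nodes. If $r=2a+3+g$ then $\lfloor r/2\rfloor\ge a+1>\delta$.
\end{proof}

To compare this with the complex situation we need an estimate for the number of
all solutions. It follows from the classical computation of the degree of the
variety of binary forms with $\delta$ double roots.

\begin{lemma}\label{lem-complex}
The number $N^\CC(a,g)$ of complex irreducible curves of bidegree $(a,2)$ and
genus $g$ through points in general position satisfies
\[ N^\CC(a,g)\le4^\delta\binom{\delta+2g+2}{\delta}. \]
\end{lemma}

\begin{proof}
As $\Delta_F\neq0$ for all $[F]\in\PP(\Lambda)$, we have a morphism
\[ \PP(\Lambda)\times\PP^\delta\times\PP^{2g+2}\to\PP^{2a}\times\PP^{2a},
   \qquad([F],[P],[Q])\mapsto([\Delta_F],[P^2Q]). \]
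Its source has dimension $2a$, and the points in the inverse image of the
diagonal correspond bijectively to the finitely many solutions. Their number is
therefore at most the intersection number with the diagonal. If $h_0,h_1,h_2$
denote the hyperplane classes of the three factors, this is
\[ \sum_{i=0}^{2a}(2h_0)^i\,(2h_1+h_2)^{2a-i}
   =(2h_0)^\delta\,(2h_1+h_2)^{\delta+2g+2}
   =4^\delta\binom{\delta+2g+2}{\delta}. \qedhere \]
\end{proof}

\begin{corollary}[Comparison with the complex numbers]\label{cor-sqrt}
Let $\calP$ be a collection of $2a+3+g$ real points in general position, and let
$N^\RR(a,g,\calP)$ be the number of real irreducible curves of bidegree $(a,2)$
and genus $g$ through $\calP$ all of whose nodes are real.
\begin{enumerate}
\item\label{sqrt-a} For all $0\le g\le a-1$ we have
$N^\RR(a,g,\calP)\ge2^\delta\binom a\delta\ge\sqrt{N^\CC(a,g)}$.
\item\label{sqrt-b} If $a\to\infty$ with $\delta\ge1$ and $\delta/a\to0$ then
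$\log N^\RR(a,g,\calP)/\log N^\CC(a,g)\to1$, uniformly in $\calP$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first inequality in \ref{sqrt-a} follows from corollary \ref{cor-bound}
since $\lfloor r/2\rfloor\ge a$. The second one follows from lemma
\ref{lem-complex} together with
\[ \binom{\delta+2g+2}{\delta}=\prod_{i=1}^\delta\Big(1+\frac{2g+2}i\Big)
   \le\prod_{i=1}^\delta\Big(1+\frac{g+1}i\Big)^2=\binom a\delta^2. \]
For \ref{sqrt-b}, note that $\delta+2g+2\le2a$. So the standard estimates for
binomial coefficients give
\[ \Big(\frac{2a}\delta\Big)^\delta\le N^\RR(a,g,\calP)\le N^\CC(a,g)
   \le\Big(\frac{8ea}\delta\Big)^\delta, \]
and the quotient of the logarithms of the two outer terms tends to $1$.
\end{proof}

\begin{example}[Bidegree $(5,2)$]
The following table shows the lower bound of corollary \ref{cor-bound} for $a=5$
and only real points, together with the upper bound of lemma \ref{lem-complex}.
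\[ \begin{array}{|l|ccccc|}\hline
     \text{genus} & 0 & 1 & 2 & 3 & 4\\ \hline
     \text{number of points} & 13 & 14 & 15 & 16 & 17\\
     \text{lower bound for the real curves} & 240 & 280 & 84 & 16 & 1\\
     \text{upper bound for the complex curves} & 3840 & 2240 & 448 & 36 & 1\\
     \hline
   \end{array} \]
\end{example}

Finally, let us translate our result into a statement about plane curves.

\begin{corollary}[Plane curves]\label{cor-plane}
Let $d\ge3$ and $0\le g\le d-2$, and set $\delta=d-2-g$ and $n=2d+1+g$. Fix a
point $O\in\RR\PP^2$. Then through any $n$ generic real points there pass at
least $2^\delta\binom{\lfloor n/2\rfloor}{\delta}>0$ real irreducible curves of
degree $d$ and genus $g$ with multiplicity $d-2$ at $O$.
\end{corollary}

\begin{proof}
Let $p_1,\dots,p_n$ be the given points. The projections from $O$ and $p_1$
define a real birational map from $\PP^2$ to $\PP^1\times\PP^1$ that blows up
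these two points and contracts the line through them to a point $q$. Let $\calP$
consist of $q$ and the images of $p_2,\dots,p_n$, and set $a=d-1$. Then
$n=2a+3+g$. The conditions of definition \ref{def-general} are invariant under
the automorphisms of the two factors, which act transitively on
$\PP^1\times\PP^1$. So by lemma \ref{lem-general} the collection $\calP$ is in
general position for generic $p_1,\dots,p_n$.

Every solution for $\calP$ is smooth at $q$ by definition \ref{def-general}
\ref{gen-c}. Its birational transform in $\PP^2$ therefore has degree
$a+2-1=d$, multiplicity $a-1=d-2$ at $O$, and multiplicity $1$ at $p_1$. It is
irreducible of genus $g$ and passes through $p_2,\dots,p_n$. The statement now
follows from corollary \ref{cor-bound}.
\end{proof}

\begin{remark}[Other classes]\label{rem-limits}
We have used two special properties of double covers. Firstly, a vertical
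tangent at the center of a strip forces a gap or a multiple root of the
discriminant there, and gaps cannot leave their strip. Secondly, the
discriminant alone determines the genus. Both properties fail for curves of
bidegree $(a,b)$ with $b\ge3$: two real sheets can then come together while a
third one carries the point condition, and a double root of the discriminant
need not come from a singular point. So our proof does not apply when both $a$
and $b$ are at least $3$, nor to plane curves of degree $d$ through $3d-1+g$
points, and we leave the existence question open in these cases.
\end{remark}

\end{document}
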